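\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=.9in]{geometry}
\usepackage[colorlinks=true,citecolor=black,linkcolor=black,urlcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{rmq}[thm]{Remark}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Rec}{\mathcal{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}

\title{Strict rankings in competing growth processes and balls-in-bins}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
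B\"aumler and Iyer proved that, in a race between $A$ independent growth processes with no eventual leader, every ranking recurs if ties are allowed. They asked when every ranking recurs without ties. We answer this for balls-in-bins with any feedback function and any number of bins: either all strict rankings recur or none does, and an explicit series decides which. In particular, Spencer's conjecture holds in its original, strict form. The same test applies to a wide class of non-exponential waiting times. For three agents we give a necessary and sufficient condition for arbitrary waiting times. For four or more agents we show that, for arbitrary waiting times, there is no zero--one law.
\end{abstract}

\section{Introduction}

In a competing growth process, finitely many agents climb the non-negative integers independently, spending a random time at each value. When the time spent at $j$ is exponential with rate $f(j)$, Rubin's construction~\cite{davis} identifies the jump chain with the balls-in-bins process with feedback function $f$. Extending results for that process~\cite{khanin,oliveira}, Iyer~\cite{iyer} proved that one agent eventually stays in front if and only if the series of symmetrised waiting times converges. For balls-in-bins this means $\sum_j f(j)^{-2}<\infty$.

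When there is no leader, one may ask which rankings keep reappearing. Spencer conjectured that, in the almost-balanced regime of~\cite{oliveira}, where $\inf f>0$ and $\sum_j f(j)^{-2}=\infty$, the bins are \emph{strictly} ordered according to each permutation infinitely often~\cite[Conjecture~1]{oliveira}. B\"aumler and Iyer~\cite[Theorem~1.1]{BI} proved the version with weak inequalities, for every competing growth process without a leader. They also showed that strict inequalities can fail for three or more agents, using a feedback function that decays like $(j!)^{-8}$, and posed the problem of determining when they hold~\cite[Proposition~1.4 and Remark~1.5]{BI}.

In this paper we solve that problem for all balls-in-bins processes, for all waiting times satisfying a regularity condition, and for three agents with arbitrary waiting times. An idea that we take from~\cite{BI}, and use repeatedly, is that anticoncentration makes the race insensitive to bounded shifts of the agents' clocks.

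\subsection{Model description and main results}

There are $A\geq 2$ agents, labelled by $[A]=\{1,\dots,A\}$. The waiting times $X_j^{(a)}$, for $a\in[A]$ and $j\in\N_0$, are independent and take values in $[0,\infty)$. The law of $X_j^{(a)}$ depends only on $j$, and we drop the superscript for a generic agent. The variable $X_j^{(a)}$ is the time that agent $a$ spends at value $j$; it is called $X_{j+1}^{(a)}$ in~\cite{BI}. Given arbitrary initial values $v_a^{\rm in}\in\N_0$, the value of agent $a$ at time $t\geq0$ is
\[
v_a(t)=\sup\{n\geq v_a^{\rm in}:\tau_a(n)\leq t\},\qquad\text{where}\quad \tau_a(n)=\sum_{j=v_a^{\rm in}}^{n-1}X_j^{(a)} .
\]
Let $X_j^s$, $j\in\N_0$, be independent, with $X_j^s$ distributed as $X_j^{(1)}-X_j^{(2)}$. We work throughout in the regime without a leader:
\begin{equation}\label{D}\tag{D}
\sum_{j=0}^\infty X_j^s\quad\text{diverges almost surely.}
\end{equation}
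This implies $\sum_jX_j=\infty$ almost surely, so all values are finite. A property \emph{recurs} if it holds at arbitrarily large times. For a permutation $\pi$ of $[A]$, let $\Rec_\pi$ be the event that the \emph{strict ranking}
\[
v_{\pi(1)}(t)>v_{\pi(2)}(t)>\dots>v_{\pi(A)}(t)
\]
recurs. Our main theorem restricts the shapes of the waiting time distributions, but not their scales.

\begin{definition}\label{def:regular}
The waiting times are \emph{regular} if $m_j:=\E X_j\in(0,\infty)$ for all $j$, if $\sup_j\E[(X_j/m_j)^p]<\infty$ for every $p\geq1$, and if $X_j/m_j$ has a density $\rho_j$ such that, for a constant $L$ not depending on $j$,
\[
\rho_j(x)\leq L\quad\text{and}\quad\rho_j(y)\leq L\rho_j(x)\qquad\text{whenever }0<x\leq y\leq 2x .
\]
\end{definition}

Examples, with arbitrary means $m_j$, are exponential laws, uniform laws on $[0,2m_j]$, and gamma or Weibull laws with a fixed shape parameter at least $1$. For regular waiting times, \eqref{D} is equivalent to $\sum_jm_j^2=\infty$.

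Call $n$ a \emph{record} if $m_n\geq m_j$ for all $j<n$. For $\lambda>0$ and $k>n$, put
\[
q_{n,\lambda}(k)=\prod_{j=n+1}^{k-1}\E e^{-\lambda X_j},\qquad w_{n,\lambda}(k)=q_{n,\lambda}(k)-q_{n,\lambda}(k+1),
\]
and define
\begin{equation}\label{eq:Psi}
\Psi_n(\lambda)=\sup_{g>n}\ q_{n,\lambda}(g)\sum_{\substack{T\subset\{n+1,n+2,\dots\}\setminus\{g\}\\ |T|=A-2}}\ \prod_{k\in T}w_{n,\lambda}(k),\qquad \psi_n=\Psi_n(1/m_n).
\end{equation}

\begin{thm}\label{thm:main}
Let $A\geq3$, and suppose that the waiting times are regular and satisfy~\eqref{D}. If
\begin{equation}\label{eq:test}
\sup_j m_j<\infty\qquad\text{or}\qquad\sum_{n\text{ a record}}\psi_n=\infty,
\end{equation}
then almost surely every strict ranking recurs. Otherwise, almost surely, at every sufficiently large time some two agents are tied.
\end{thm}

To interpret~\eqref{eq:Psi}, start an agent from $n+1$ and observe it after an independent exponential time of rate $\lambda$. Its value has law $w_{n,\lambda}$ and tail $q_{n,\lambda}$. A strict ranking arises when one agent waits at $n$, another $A-2$ agents occupy a set $T$ of higher values, and the remaining agent passes through a free value $g$, however briefly. Accordingly, $g$ carries the weight $q_{n,\lambda}(g)$. We take a supremum over $g$ because passing through many free values in quick succession gives essentially only one opportunity.

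Recall that in the \emph{balls-in-bins process} with feedback function $f\colon\N_0\to(0,\infty)$, balls are added one at a time to $A$ bins, and a bin holding $j$ balls receives the next one with probability proportional to $f(j)$.

\begin{cor}\label{cor:bins}
Let $A\geq3$ and $\sum_jf(j)^{-2}=\infty$. Either almost surely every strict ranking of the bins occurs infinitely often, or almost surely none does. For any initial configuration, the first alternative holds if and only if~\eqref{eq:test} holds with $m_j=1/f(j)$ and $\E e^{-\lambda X_j}=f(j)/(\lambda+f(j))$. In particular:
\begin{enumerate}
\item[(i)] It holds if $\inf f>0$. This is Spencer's conjecture with strict inequalities.
\item[(ii)] For $A=3$, it holds if and only if $\sum_n f(n+1)/f(n)=\infty$.
\item[(iii)] For non-increasing $f$, it holds if and only if
\[
\sum_{n=0}^\infty\ \prod_{l=1}^{A-2}\left(\frac{f(n+l)}{f(n)}\right)^{A-1-l}=\infty .
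\]
\end{enumerate}
\end{cor}

For example, if $f(j)=(j!)^{-\alpha}$ with $\alpha>0$, then strict rankings recur exactly when $\alpha\binom A3\leq1$. So the answer is different for each number of bins.

The next two theorems apply to all waiting times satisfying~\eqref{D}. The first settles the case of three agents. Write $F_n(x)=\P(X_n<x)$.

\begin{thm}\label{thm:three}
Let $A=3$ and assume~\eqref{D}. The random series
\begin{equation}\label{eq:three}
\sum_{n=1}^\infty\P(X_n>0)\,F_n\big(X_0^s+\dots+X_{n-1}^s\big)
\end{equation}
diverges with probability one or zero. In the first case almost surely every strict ranking recurs, and in the second almost surely none does.

If, in addition, the $X_j$ are almost surely positive and $\P(X_j\leq2x)\leq L\,\P(X_j\leq x)$ for some $L$ and all $j$ and $x$, then~\eqref{eq:three} diverges almost surely if and only if $\sum_n\P(X_{n+1}<X_n)=\infty$.
\end{thm}

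The last statement covers all non-increasing densities, and hence the balls-in-bins processes with random feedback studied in~\cite{iyer}. For any number of agents, we have the following strengthening of~\cite[Theorem~1.1]{BI}.

\begin{thm}\label{thm:general}
Let $A\geq2$ and assume~\eqref{D}.
\begin{enumerate}
\item[(i)] Almost surely, for every permutation $\pi$ and every $1\leq k<A$, the following ranking recurs:
\[
v_{\pi(1)}(t)\geq\dots\geq v_{\pi(k)}(t)>v_{\pi(k+1)}(t)\geq\dots\geq v_{\pi(A)}(t).
\]
\item[(ii)] If the family $(X_j)_{j\in\N_0}$ is tight, then almost surely every strict ranking recurs.
\end{enumerate}
\end{thm}

One cannot ask for two strict inequalities in (i), since in the example of~\cite[Proposition~1.4]{BI} all values eventually differ by at most one. Finally, Theorems~\ref{thm:main} and~\ref{thm:three} suggest that the ``all or none'' dichotomy might follow from~\eqref{D} alone. It does not.

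\begin{prop}[Failure of the zero--one law]\label{prop:counter}
For every $A\geq4$ there are waiting times satisfying~\eqref{D} such that, with all initial values zero, $0<\P(\Rec_\pi)\leq1/2$ for every $\pi$, and $\P(\bigcap_\pi\Rec_\pi)=0$.
\end{prop}

\begin{rmq}
Regularity cannot be omitted from Theorem~\ref{thm:main} even for $A=3$. Let $X_j=b_j+\xi_j$, with constants $b_j>0$ and with $\xi_j$ uniform on $\{0,1\}$. Then~\eqref{eq:three} diverges exactly when the lazy random walk $X_0^s+\dots+X_{n-1}^s$ exceeds $b_n$ infinitely often. If $b_n=\kappa\sqrt{n\log\log n}$ for large $n$, the law of the iterated logarithm shows that strict rankings recur for $\kappa<1$ and not for $\kappa>1$, although~\eqref{eq:test} holds in both cases. For $A\geq4$ and waiting times that are not regular, we do not obtain a necessary and sufficient condition.
\end{rmq}

\section{Proofs of results}

We prove Theorems~\ref{thm:general} and~\ref{thm:three} in Sections~\ref{sec:general} and~\ref{sec:three}. Section~\ref{sec:main} reduces Theorem~\ref{thm:main} to a pair of matching estimates, which are proved in Section~\ref{sec:estimates}. The last two sections treat the corollary and the counterexample.

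Put $S_n^{(a)}=\sum_{j<n}X_j^{(a)}$ and $\G_n=\sigma(X_j^{(a)}:j<n,\ a\in[A])$. The process of agent $a$ started from $k$ is
\[
z_a^k(t)=\max\{n\geq k:S_n^{(a)}-S_k^{(a)}\leq t\}\quad\text{for }t\geq0,\qquad z_a^k(t)=k\quad\text{for }t<0,
\]
and we write $z_a=z_a^0$. Thus $v_a(t)=z_a^k(t-\tau_a(k))$ whenever $k\geq v_a^{\rm in}$ and $t\geq\tau_a(k)$. We begin with two standard tools. Let $Q(Y;s)=\sup_x\P(x\leq Y\leq x+s)$.

\begin{lem}\label{lem:Q}
Let $Y_j$ be independent random variables, with independent symmetrisations $Y_j^s$. The series $\sum_jY_j^s$ diverges almost surely if and only if $\sum_j\E[1\wedge(Y_j^s)^2]=\infty$. In that case $Q(Y_k+\dots+Y_n;s)\to0$ as $n\to\infty$, for every $k$ and every $s\geq0$.
\end{lem}

\begin{proof}
The equivalence is the three series theorem for symmetric variables. The limit follows from the inequality
\[
Q\Big(\sum_{j=k}^nY_j;s\Big)\leq B\Big(\sum_{j=k}^n\E\big[1\wedge(Y_j^s/s)^2\big]\Big)^{-1/2},\qquad s>0,
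\]
in which $B$ is an absolute constant~\cite[Theorem~2.14]{petrov}.
\end{proof}

\begin{lem}\label{lem:BC}
Let $(\mathcal F_i)$ be a filtration and let $E_i\in\mathcal F_{i+1}$.
\begin{enumerate}
\item[(a)] Almost surely, infinitely many $E_i$ occur if and only if $\sum_i\P(E_i\mid\mathcal F_i)=\infty$.
\item[(b)] Suppose that $\P(E_i\mid\mathcal F_i)\geq a_i\one_{G_i}$, where the constants $a_i\geq0$ have infinite sum and $\inf_i\P(G_i)>0$. Then infinitely many $E_i$ occur with positive probability.
\end{enumerate}
\end{lem}

\begin{proof}
Part (a) is L\'evy's extension of the Borel--Cantelli lemma~\cite[Theorem~12.15]{williams}. For (b), let $p=\inf_i\P(G_i)$ and $Y=\sum_ia_i\one_{G_i}$. If $Y$ were almost surely finite, we could choose $y$ with $\P(Y>y)\leq p/2$. Then $y\geq\E[Y\one_{\{Y\leq y\}}]\geq\sum_ia_ip/2=\infty$, a contradiction.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:general}}\label{sec:general}

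The following proposition adapts the time-shift argument of~\cite[Proposition~2.2]{BI}.

\begin{prop}\label{prop:mixing}
Assume~\eqref{D}. Let $\mathcal C\subset\N_0^A$ be defined by the inequalities $x_{\pi(1)}\geq\dots\geq x_{\pi(A)}$, some of which may be required to be strict. If $p:=\limsup_{t\to\infty}\P((z_a(t))_a\in\mathcal C)>0$, then almost surely $(v_a(t))_a\in\mathcal C$ recurs. In particular, almost surely every strict ranking recurs if
\begin{equation}\label{eq:noties}
\liminf_{t\to\infty}\P(z_1(t)=z_2(t))=0 .
\end{equation}
\end{prop}

\begin{proof}
Fix $k\geq\max_av_a^{\rm in}$. For $s\in[0,\infty)^A$, let $h_t(s)=\P((z_a^k(t-s_a))_a\in\mathcal C)$. Take $n>k$ and put $Y_a=S_n^{(a)}-S_k^{(a)}$. With probability tending to one as $t\to\infty$, we have $z_a^k(t-s_a)=z_a^n(t-s_a-Y_a)$ for all $a$.

Condition on all the processes $z_a^n$ and on $(Y_a)_{a\neq b}$. By monotonicity of $z_b^n$, the event $\{(z_a^n(t-s_a-Y_a))_a\in\mathcal C\}$ then says that $Y_b+s_b$ lies in a certain interval. Replacing $s_b$ by $0$ therefore changes its probability by at most $2Q(Y_b;s_b)$. Doing this for each $b$ in turn gives
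\[
\limsup_{t\to\infty}|h_t(s)-h_t(0)|\leq2\sum_bQ(Y_b;s_b).
\]
Letting $n\to\infty$ and using Lemma~\ref{lem:Q}, we obtain $h_t(s)-h_t(0)\to0$.

Once $t\geq\max_a\tau_a(k)$, we have $\P((v_a(t))_a\in\mathcal C\mid\G_k)=h_t((\tau_a(k))_a)$. Hence
\[
\P((v_a(t))_a\in\mathcal C\mid\G_k)-h_t(0)\to0\quad\text{almost surely.}
\]
Taking expectations in the case of zero initial values gives $\P((z_a(t))_a\in\mathcal C)-h_t(0)\to0$. Choose $t_i\to\infty$ with $\P((z_a(t_i))_a\in\mathcal C)\to p$, and let $E$ be the event that $(v_a(t_i))_a\in\mathcal C$ for infinitely many $i$. The reverse Fatou lemma gives $\P(E\mid\G_k)\geq p$ almost surely. This holds for all large $k$, so $\P(E)=1$ by L\'evy's zero--one law.

Under~\eqref{eq:noties}, the values $z_a(t)$ are distinct with probability tending to one along a sequence of times. By symmetry, $p=1/A!$ for each strict ranking.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
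For (i), let $t_n$ be a median of $S_n$. Then $t_n\to\infty$, and $\P(z_1(t_n)\geq n)=\P(S_n\leq t_n)\to1/2$ because $Q(S_n;0)\to0$. Consider the event that $z_a(t_n)\geq n$ precisely for $a\in\{\pi(1),\dots,\pi(k)\}$. Its probability tends to $2^{-A}$, and it is invariant under permutations of these $k$ agents and of the other $A-k$. So Proposition~\ref{prop:mixing} applies to the ranking in (i), with $p\geq2^{-A}/(k!\,(A-k)!)$.

For (ii), fix $n$ and $s>0$. Treating $j<n$ and $j\geq n$ separately, and using $Q(S_j;s)\leq Q(S_n;s)$ in the second case, we find
\[
\P(z_1(t)=z_2(t))\leq\sup_j\P(S_j\leq t<S_j+X_j)\leq\P(S_n>t)+Q(S_n;s)+\sup_j\P(X_j>s).
\]
Letting $t$, then $n$, then $s$ tend to infinity proves~\eqref{eq:noties}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:three}}\label{sec:three}

With three agents, a strict ranking is monotone in the time-shifts of the two outer agents. This gives a zero--one law that holds for all shifts at once.

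\begin{lem}\label{lem:three01}
Assume~\eqref{D}. Either almost surely every strict ranking of $(z_a(t+s_a))_{a\in[3]}$ recurs for every $s\in\R^3$, or almost surely none recurs for any $s\in\R^3$.
\end{lem}

\begin{proof}
Let $H(x,y)$ be the event that $z_1(t+x)>z_2(t)>z_3(t-y)$ recurs. It is increasing in $x$ and in $y$. For large $t$ we have $z_1(t+x)=z_1^n(t+x-S_n^{(1)})$. Fix $y$, and condition on all waiting times except $X_0^{(1)},\dots,X_{n-1}^{(1)}$. Then $H(x,y)=\{x-S_n^{(1)}\in U\}$ for a fixed set $U$, which is empty, a half-line or $\R$. Hence, for $N\in\N$,
\[
\P\big(H(N,y)\setminus H(-N,y)\big)\leq Q(S_n;2N),
\]
and the right side tends to $0$ as $n\to\infty$. The same argument applies to agent $3$, so $H(N,N)\setminus H(-N,-N)$ is a null event for every $N$.

Outside a single null event, all the $H(x,y)$ therefore coincide with $\bigcap_NH(-N,-N)$. Changing finitely many waiting times only shifts the processes at large times, so this intersection is a tail event and has probability $0$ or $1$. By symmetry, the probability is the same for the other five rankings.
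\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:three}]
Each $v_a$ is a random time-shift of $z_a$, so Lemma~\ref{lem:three01} applies to $(v_a)_a$. We must determine which alternative holds. Realise $X_j^s$ as $X_j^{(3)}-X_j^{(1)}$, and put $D_n=S_n^{(3)}-S_n^{(1)}$.

Suppose that the first alternative holds. If $z_1(t)>z_2(t)=n>z_3(t)$, then $X_n^{(2)}>0$ and $S_{n+1}^{(1)}\leq t<S_n^{(3)}$. So almost surely $\{X_n^{(2)}>0,\ X_n^{(1)}<D_n\}$ occurs for infinitely many $n$. The conditional probability of this event given $\G_n$ is the $n$th term of~\eqref{eq:three}. By Lemma~\ref{lem:BC}(a), the series diverges almost surely.

Conversely, suppose that~\eqref{eq:three} diverges with positive probability. Since a random variable has at most countably many atoms, we can choose $x,y>0$ such that, almost surely, $S_n^{(1)}-x$, $S_n^{(2)}$ and $S_n^{(3)}+y$ are distinct for every $n\geq1$. These are the times at which $z_1(t+x)$, $z_2(t)$ and $z_3(t-y)$ first become at least $n$. List them as $\alpha<\beta<\gamma$, and note that $\gamma-\alpha\geq D_n$. Let $X$ and $X'$ be the waiting times at $n$ of the agents arriving at times $\alpha$ and $\beta$. Given $\G_n$, they are independent copies of $X_n$. Define
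\[
E_n=\{X<\gamma-\alpha,\ X\leq X',\ X'>0\}.
\]
On $E_n$, at time $\max(\alpha+X,\beta)$ the first agent is above $n$, the second is at $n$, and the third is below $n$. The event $\{X<\gamma-\alpha,\ X'>0\}$ is covered by $E_n$ and its image under exchanging $X$ and $X'$. Therefore
\[
\P(E_n\mid\G_n)\geq\tfrac12\,\P(X_n>0)F_n(D_n).
\]
By Lemma~\ref{lem:BC}(a), some strict ranking of the shifted processes recurs with positive probability. So the first alternative holds. This proves the first part of the theorem.

Now make the additional assumptions, which give $F_n(2x)\leq LF_n(x)$. Note that $\P(X_{n+1}<X_n)=\E F_{n+1}(X_n)$. If these numbers are summable, so are $\P(X_{n+1}<4X_n)=\E F_{n+1}(4X_n)$. Then almost surely $X_{n+1}^{(3)}\geq4X_n^{(3)}>0$ for all large $n$, and hence $D_{n+1}\leq S_{n+1}^{(3)}\leq4X_n^{(3)}$ for all large $n$. Since $\sum_nF_{n+1}(4X_n^{(3)})$ has finite mean, \eqref{eq:three} converges almost surely.

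Suppose instead that $\sum_n\E F_{n+1}(X_n)=\infty$. For independent copies $X,X'$ of $X_n$,
\[
a_n:=\E F_{n+1}(X_n^s)\geq\E\big[F_{n+1}(X/2)\one_{\{X'\leq X/2\}}\big]\geq\frac1{L^2}\E\big[F_{n+1}(X)\one_{\{X'\leq X\}}\big]\geq\frac{\E F_{n+1}(X_n)}{2L^2},
\]
where the last step uses the monotonicity of $F_{n+1}$. Let $(X_n^*)$ be a further independent copy of $(X_n)$. Apply Lemma~\ref{lem:BC}(b) to the events $\{D_n\geq0,\ X_{n+1}^*<X_n^s\}$, with $\mathcal F_n=\G_n\vee\sigma(X_j^*:j\leq n)$ and $G_n=\{D_n\geq0\}$. It shows that, with positive probability, $X_n^*<D_n$ infinitely often. By the first Borel--Cantelli lemma, applied conditionally on $(D_n)$, the series $\sum_nF_n(D_n)$ diverges with positive probability. By the first part, it diverges almost surely.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main} from Proposition~\ref{prop:estimates}}\label{sec:main}

In this section and the next, the waiting times are regular, \eqref{D} holds, and $r:=A-1\geq2$. The letters $c$ and $C$ denote positive constants that depend only on $A$ and the sequence of waiting time laws, and may change from line to line. Intervals of values are understood as sets of integers, and $w(J)=\sum_{k\in J}w(k)$. Directly from~\eqref{eq:Psi},
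\begin{equation}\label{eq:boxes}
\Psi_n(\lambda)\geq q_{n,\lambda}(g)\prod_{i=1}^{r-1}w_{n,\lambda}(J_i)\qquad\text{for disjoint subsets }\{g\},J_1,\dots,J_{r-1}\text{ of }(n,\infty).
\end{equation}

Regularity has the following consequences, uniformly in $j$, $x$ and $\lambda$:
\begin{align}
&\P(X_j\leq2x)\leq2L\,\P(X_j\leq x),\label{eq:R1}\\
&\rho_j\geq c\quad\text{on }[1/8,1/2],\label{eq:R2}\\
&1-\E e^{-\lambda X_j}\geq c\,(1\wedge\lambda m_j).\label{eq:R3}
\end{align}
For~\eqref{eq:R1}, integrate $\rho_j(2y)\leq L\rho_j(y)$. For~\eqref{eq:R2}, the Paley--Zygmund and Markov inequalities give $\P(1/2\leq X_j/m_j\leq C)\geq c$. So $\rho_j(y)\geq c$ for some $y\in[1/2,C]$, and we apply the second inequality of Definition~\ref{def:regular} a bounded number of times. The bound~\eqref{eq:R3} follows from~\eqref{eq:R2}. Moreover, $\E[(X_j^s)^2]\leq Cm_j^2$ and $\P(|X_j^s|\geq m_j/(4L))\geq1/2$. By Lemma~\ref{lem:Q}, this justifies the equivalence of~\eqref{D} with $\sum_jm_j^2=\infty$.

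We first prove a zero--one law. The proof splits off a smooth component of each summand, a classical device for sums of independent variables; compare~\cite{mineka}.

\begin{lem}\label{lem:01}
The probability $\P(\Rec_\pi)$ is $0$ or $1$. It depends neither on $\pi$ nor on the initial values.
\end{lem}

\begin{proof}
We claim that, for fixed $k$ and $s\in\R$, the total variation distance between $S_n-S_k$ and $S_n-S_k+s$ tends to $0$. By~\eqref{eq:R2}, we can generate the waiting times by first putting each $j$ into a random set $I$, independently with a fixed probability $c$, and then taking $X_j$ uniform on $[m_j/8,m_j/2]$ for $j\in I$ and from a residual law otherwise. Almost surely $\sum_{j\in I}(1\wedge m_j^2)=\infty$. Given $I$ and $(X_j)_{j\notin I}$, the variable $S_n-S_k$ is a constant plus a sum $U_n$ of independent uniform variables. For large $n$, the density of $U_n$ is unimodal and symmetric about its mean. The total variation distance between $U_n$ and $U_n+s$ is then at most $Q(U_n;|s|)$, which tends to $0$ by Lemma~\ref{lem:Q}. Averaging proves the claim.

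For $x\in\R^A$, let $p_k(x)$ be the probability that $z_1^k(t-x_1)>\dots>z_A^k(t-x_A)$ recurs. For $n>k$ we have $p_k(x)=\E\,p_n\big((x_a+S_n^{(a)}-S_k^{(a)})_a\big)$. Letting $n\to\infty$, the claim gives $p_k(x)=p_k(0)$. Thus $\P(\Rec_\pi\mid\G_k)=p_k(0)$ for all $\pi$ and all $k\geq\max_av_a^{\rm in}$. The lemma follows by taking expectations and by L\'evy's zero--one law.
\end{proof}

Put $\mu_n=\sum_{j\leq n}m_j$ and $M_n=\max_{j\leq n}m_j$. The next lemma leaves only the case in which each record is comparable to the sum of all means up to it.

\begin{lem}\label{lem:spread}
If $\sup_n\mu_n/M_n=\infty$, then~\eqref{eq:test} holds and almost surely every strict ranking recurs.
\end{lem}

\begin{proof}
We first verify~\eqref{eq:noties}. Let $\sigma_n^2=\sum_{j\leq n}m_j^2$. By~\cite[Theorem~1]{BC}, a sum of independent variables with densities bounded by numbers $d_j$ has a density bounded by $(e^{-1}\sum_jd_j^{-2})^{-1/2}$. So, for $j\geq1$, the density of $S_j$ is at most $C/\sigma_{j-1}$, and
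\[
\P(z_1(t)=j)=\P(t-X_j<S_j\leq t)\leq1\wedge\frac{Cm_j}{\sigma_{j-1}}\leq\frac{(C+1)m_j}{\sigma_j}.
\]
The final bound also holds for $j=0$. Since $\int_0^\infty\P(z_1(t)=j)\dd t=m_j$, we get
\[
\int_0^\infty\P(z_1(t)=z_2(t)\leq n)\dd t\leq C\sum_{j\leq n}\frac{m_j^2}{\sigma_j}\leq2C\sigma_n .
\]
For $t\leq\mu_n/2$, Chebyshev's inequality gives $\P(z_1(t)>n)\leq C\sigma_n^2/\mu_n^2$. So the average of $\P(z_1(t)=z_2(t))$ over $t\in[\mu_n/4,\mu_n/2]$ is at most $C\sigma_n/\mu_n\leq C\sqrt{M_n/\mu_n}$. As $\mu_n\to\infty$, this proves~\eqref{eq:noties}, and Proposition~\ref{prop:mixing} applies.

Suppose now that~\eqref{eq:test} fails. For a record $n$, let $N(n)$ be the first $k>n$ with $m_k>2m_n$; this is again a record. If $\sum_{n<k<N(n)}m_k\geq3rm_n$, we can greedily choose consecutive intervals $J_0,\dots,J_{r-1}$ in $(n,N(n))$, starting at $n+1$, on each of which the $m_k$ sum to a number in $[m_n,3m_n]$. Let $\lambda=1/m_n$. For $k$ in these intervals, Jensen's inequality gives $q_{n,\lambda}(k)\geq e^{-3r}$, so $w_{n,\lambda}(k)\geq cm_k/m_n$ by~\eqref{eq:R3}. Then~\eqref{eq:boxes} with $g=n+1$ gives $\psi_n\geq c$.

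Since the series in~\eqref{eq:test} converges, there is therefore a record $n_0$ such that $\sum_{n\leq k<N(n)}m_k\leq(3r+1)m_n$ for all records $n\geq n_0$. Put $n_{i+1}=N(n_i)$, so that $m_{n_{i+1}}>2m_{n_i}$. For $n_i\leq k<n_{i+1}$,
\[
\mu_k\leq\mu_{n_0}+(3r+1)\sum_{l\leq i}m_{n_l}\leq\mu_{n_0}+2(3r+1)M_k ,
\]
which contradicts the hypothesis.
\end{proof}

The core of the proof is that, in the remaining case, $\psi_n$ is the correct order of the probability of a strict ranking at the record $n$.

\begin{prop}\label{prop:estimates}
Suppose that $\sup_k\mu_k/M_k<\infty$, and let $n<n'$ be consecutive records.
\begin{enumerate}
\item[(a)] The probability that $z_1(t)>\dots>z_A(t)$ and $n\leq z_A(t)<n'$ for some $t$ is at most $C\psi_n$.
\item[(b)] There are an integer $K(n)>n$, with at most $C$ records in $(n,K(n))$, and events $G_n\in\G_n$ and $E_n\in\G_{K(n)}$, such that
\[
\P(G_n)\geq c,\qquad\P(E_n\mid\G_n)\geq c\,\psi_n\one_{G_n},
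\]
and on $E_n$ there is a time at which $z_1,\dots,z_A$ are distinct and have minimum $n$.
\end{enumerate}
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemmas~\ref{lem:01} and~\ref{lem:spread}, we may assume that all initial values are zero and that $\sup_k\mu_k/M_k<\infty$. Then $M_k\to\infty$, so there are infinitely many records $n_1<n_2<\cdots$, and~\eqref{eq:test} says that $\sum_i\psi_{n_i}=\infty$.

If this series converges, then almost surely only finitely many of the events in Proposition~\ref{prop:estimates}(a) occur. Since $z_A(t)\to\infty$, the ranking $z_1>\dots>z_A$ does not recur. By symmetry, no strict ranking does.

If the series diverges, choose $d$ such that $K(n_i)\leq n_{i+d}$ for all $i$. The series also diverges along some residue class of $i$ modulo $d$. Along that class, Lemma~\ref{lem:BC}(b) applies to the events $E_{n_i}$ and the filtration $(\G_{n_i})$. So some strict ranking recurs with positive probability. By Lemma~\ref{lem:01}, all of them recur almost surely.
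\end{proof}

\subsection{Proof of Proposition~\ref{prop:estimates}}\label{sec:estimates}

Given $n$ and $\lambda$, write $q=q_{n,\lambda}$ and $w=w_{n,\lambda}$. Let $Z$ be the process of a generic agent started from $n+1$, and let $V_k=S_k-S_{n+1}$ be the time at which $Z$ reaches $k>n$. Then
\begin{equation}\label{eq:laplace}
q(k)=\E e^{-\lambda V_k},\qquad w(k)=\lambda\int_0^\infty e^{-\lambda s}\,\P(Z(s)=k)\dd s .
\end{equation}
With $\eps=1/16$, define the short-time versions
\[
\tilde q(k)=\P(\lambda V_k\leq\eps),\qquad\tilde w(k)=\lambda\int_0^{\eps/\lambda}\P(Z(s)=k)\dd s .
\]
Both parts of the proposition rest on the following lemma. It says that a fixed fraction of $\Psi_n(\lambda)$ can be collected in a short time and below a controlled value.

\begin{lem}\label{lem:local}
For every $n$ and $\lambda>0$ there are an integer $K>n$ and disjoint subsets $\{g\},J_1,\dots,J_{r-1}$ of $(n,K)$ such that
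\begin{equation}\label{eq:local}
\tilde q(g)\prod_{i=1}^{r-1}\tilde w(J_i)\geq c\,\Psi_n(\lambda),
\end{equation}
and at most $C$ values $k\in(n,K)$ satisfy $\lambda m_k\geq1$. Moreover, there is a constant $p\geq1$ such that
\begin{equation}\label{eq:scaling}
\Psi_n(1/u)\leq C(u/m_n)^p\,\psi_n\qquad\text{for all $n$ and all }u\geq m_n .
\end{equation}
\end{lem}

\begin{proof}
Let $\eta=\eps/(4r)$ and $\delta=(1-e^{-\eta})/2$. Since $q(k)\to0$, we can define
\[
k_0=n+1,\qquad k_{i+1}=\min\{k>k_i:q(k)\leq(1-\delta)q(k_i)\}.
\]
Put $K=k_r$, and call $B_i=[k_i,k_{i+1})$, for $0\leq i<r$, the \emph{blocks}. The product of $\E e^{-\lambda X_k}$ over a block, with its last element omitted, exceeds $1-\delta$. By~\eqref{eq:R3}, each block therefore contains at most $C$ values with $\lambda m_k\geq1$. Also,
\begin{equation}\label{eq:block}
w(B_i)\geq\delta q(k_i)\geq\delta q(K)=\delta\,w([K,\infty)).
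\end{equation}

We first obtain~\eqref{eq:local} with $q,w$ in place of $\tilde q,\tilde w$. Choose $g$ attaining at least half of the supremum in~\eqref{eq:Psi}. Assign the elements of $(n,\infty)\setminus\{g\}$ independently and uniformly to sets $J_1,\dots,J_{r-1}$. The mean of $\prod_iw(J_i)$ is $(r-1)!/(r-1)^{r-1}$ times the sum in~\eqref{eq:Psi}. So some assignment satisfies
\begin{equation}\label{eq:untilded}
q(g)\prod_{i=1}^{r-1}w(J_i)\geq c\,\Psi_n(\lambda).
\end{equation}
At the cost of a factor $r+1$ for each $i$, we can shrink $J_i$ so that it lies in a single block or in $[K,\infty)$. There are $r$ sets $\{g\},J_1,\dots,J_{r-1}$ and $r$ blocks. Hence each set lying in $[K,\infty)$ can be given a block of its own that contains none of the other sets. Replace such a $J_i$ by its block, and such a $g$ by the first element of its block. By~\eqref{eq:block} and the monotonicity of $q$, the bound~\eqref{eq:untilded} survives with a smaller $c$. The sets are now disjoint subsets of $(n,K)$.

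It remains to show that $\tilde q\geq cq$ and $\tilde w\geq cw$ on $(n,K)$. For $k\in(n,K)$, split $V_k$ according to blocks, separating the last waiting time of each complete block. This writes $V_k$ as a sum of at most $2r$ independent terms $Y$, each of which satisfies $\E e^{-\lambda Y}>1-\delta$ or is a single waiting time. In the first case, Markov's inequality gives $\P(\lambda Y>\eta)\leq\delta/(1-e^{-\eta})=1/2$. In the second, iterating~\eqref{eq:R1} gives
\[
\E e^{-\lambda Y}=\int_0^\infty e^{-x}\,\P(\lambda Y\leq x)\dd x\leq\P(\lambda Y\leq\eta)\int_0^\infty e^{-x}\,C(1+x/\eta)^C\dd x .
\]
In both cases $\P(\lambda Y\leq\eta)\geq c\,\E e^{-\lambda Y}$. Multiplying these bounds yields $\tilde q(k)\geq\P(\lambda V_k\leq\eps/2)\geq cq(k)$. Consequently,
\[
\tilde w(k)\geq\P(\lambda V_k\leq\eps/2)\,\E\big[\lambda X_k\wedge(\eps/2)\big]\geq c\,q(k)\big(1-\E e^{-\lambda X_k}\big)=c\,w(k).
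\]
This proves~\eqref{eq:local}.

Finally, if $\lambda\leq\lambda'\leq2\lambda$, then~\eqref{eq:laplace} gives $q_{n,\lambda'}\geq e^{-2\eps}\tilde q$ and $w_{n,\lambda'}\geq e^{-2\eps}\tilde w$. By~\eqref{eq:boxes} and~\eqref{eq:local}, we get $\Psi_n(\lambda')\geq c\Psi_n(\lambda)$. Iteration gives~\eqref{eq:scaling}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:estimates}(a)]
Let $\Gamma(u)$ be the probability that, at some time $t\leq u$, the values $z_1(t),\dots,z_r(t)$ are distinct and exceed $n$. We claim that
\begin{equation}\label{eq:Gamma}
\Gamma(u)\leq C(u/m_n)^r\,\Psi_n(1/u).
\end{equation}
This suffices. Indeed, the time in (a) is less than $S_{n'}^{(A)}$, which is independent of the first $r$ agents. By~\eqref{eq:Gamma} and~\eqref{eq:scaling}, the probability in (a) is at most
\[
\E\,\Gamma(m_n\vee S_{n'})\leq C\psi_n\,\E\big[(1+S_{n'}/m_n)^{p+r}\big]\leq C\psi_n .
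\]
The last step uses Minkowski's inequality, which gives $\|S_{n'}\|_{p+r}\leq C\mu_{n'-1}\leq CM_{n'-1}=Cm_n$.

To prove~\eqref{eq:Gamma}, take $\lambda=1/u$. The density of $S_{n+1}$ is at most $L/m_n$. By~\eqref{eq:laplace}, for $t\leq u$ and $k>n$,
\begin{equation}\label{eq:one-agent}
\P(z_a(t)=k)\leq\frac{eLu}{m_n}\,w(k),\qquad\P(S_k\leq u)\leq\frac{Lu}{m_n}\,\P(V_k\leq u)\leq\frac{eLu}{m_n}\,q(k).
\end{equation}
Let $H\subset(n,\infty)$ consist of $r$ values with the largest weights $w(k)$, and let $R=(n,\infty)\setminus H$. Call a vector of values \emph{admissible} if all its entries exceed $n$ and no element of $H$ appears in it twice. Every vector of distinct values above $n$ is admissible.

Almost surely the agents jump one at a time, and by one unit. So, when $(z_1,\dots,z_r)$ first becomes admissible, some agent $a$ has just jumped to a value $g$ with $g-1\in H\cup\{n\}$. There are only $r(r+1)$ choices for $(a,g)$. At that time, which is $S_g^{(a)}$, each of the other $r-1$ agents is either in $R$ or alone at an element of $H\setminus\{g\}$. Conditioning on $S_g^{(a)}$ and using~\eqref{eq:one-agent}, we obtain
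\[
\Gamma(u)\leq C\Big(\frac u{m_n}\Big)^r\sum_{g:\,g-1\in H\cup\{n\}}\ \sum_{\substack{T_0\subset H\setminus\{g\}\\|T_0|\leq r-1}}q(g)\,w(R)^{r-1-|T_0|}\prod_{k\in T_0}w(k).
\]
The number of terms is bounded. Each is at most $C\Psi_n(\lambda)$, provided that, with $l=r-1-|T_0|$,
\begin{equation}\label{eq:fill}
w(R)^l\leq C\sum_{\substack{T_1\subset(n,\infty)\setminus(T_0\cup\{g\})\\|T_1|=l}}\ \prod_{k\in T_1}w(k).
\end{equation}
To see this, let $\beta=\min_{k\in H}w(k)$, so that $w(k)\leq\beta$ on $R$. If $w(R)\leq2r\beta$, a single term of the sum suffices: take $T_1$ inside $H\setminus(T_0\cup\{g\})$, which has at least $l$ elements. If $w(R)>2r\beta$, choose $l$ distinct elements of $R\setminus\{g\}$ one after another. At each step the available weight is at least $w(R)-r\beta\geq w(R)/2$, so the sum is at least $(w(R)/2)^l/l!$. This proves~\eqref{eq:fill}, and hence~\eqref{eq:Gamma}.
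\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:estimates}(b)]
Take $K(n)=K$, $g$ and $J_1,\dots,J_{r-1}$ from Lemma~\ref{lem:local} with $\lambda=1/m_n$. Every record $k>n$ has $\lambda m_k\geq1$, so $(n,K)$ contains at most $C$ records. Let $E_n$ be the event that, at time $t=S_g^{(r)}$,
\[
z_i(t)\in J_i\quad\text{for }1\leq i<r,\qquad\text{and}\qquad z_A(t)=n .
\]
This event belongs to $\G_K$. Since the waiting times are positive, agent $r$ has value $g$ at that time. So on $E_n$ all the values are distinct, with minimum $n$.

We have $\E S_n\leq\mu_n\leq Cm_n$. By Markov's inequality and the pigeonhole principle, there is a number $s$ with $\P(s\leq S_n\leq s+\eps m_n)\geq c$. Let $G_n$ be the event that $s\leq S_n^{(a)}\leq s+\eps m_n$ for all $a$. Then $\P(G_n)\geq c$.

Condition on $\G_n$ and suppose that $G_n$ occurs. The agents remain independent. By~\eqref{eq:R2}, each $S_{n+1}^{(a)}$ has conditional density at least $c/m_n$ on $[s+3\eps m_n,\,s+8\eps m_n]$. Hence, for every $t\in[s+4\eps m_n,\,s+7\eps m_n]$,
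\[
\P(z_i(t)\in J_i\mid\G_n)\geq c\,\tilde w(J_i),\qquad\P(z_A(t)=n\mid\G_n)\geq c,
\]
and the conditional density of $S_g^{(r)}$ at $t$ is at least $c\,\tilde q(g)/m_n$. Integrating the product of these bounds over $t$ and applying~\eqref{eq:local} gives $\P(E_n\mid\G_n)\geq c\psi_n$ on $G_n$.
\end{proof}

\subsection{Proof of Corollary~\ref{cor:bins}}

\begin{proof}[Proof of Corollary~\ref{cor:bins}]
Let $X_j$ be exponential with rate $f(j)$. These waiting times are regular and satisfy~\eqref{D}. By Rubin's construction~\cite{davis}, the jump chain of $(v_a(t))_a$ is the balls-in-bins process. The jump times are finite and tend to infinity, so a ranking recurs exactly when the jump chain has that ranking infinitely often. Theorem~\ref{thm:main} gives the general statement and (i).

For (ii), apply the last part of Theorem~\ref{thm:three}. Here $\P(X_{n+1}<X_n)=x_n/(1+x_n)$ with $x_n=f(n+1)/f(n)$, and these probabilities are summable if and only if the $x_n$ are.

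For (iii), if $\inf f>0$ the terms of the series tend to $1$, in agreement with (i). Suppose that $\inf f=0$. Every $n$ is a record. With $\lambda=f(n)$ we have $q(k+1)\leq q(k)/2$, so $q(k)/2\leq w(k)\leq q(k)$. In~\eqref{eq:Psi}, the $i$th smallest element of $T\cup\{g\}$ is at least $n+i$, and the choice $T\cup\{g\}=\{n+1,\dots,n+r\}$ is allowed. Thus
\[
2^{-r}\prod_{i=1}^rq(n+i)\leq\psi_n\leq\prod_{i=1}^r\sum_{k\geq n+i}q(k)\leq2^r\prod_{i=1}^rq(n+i).
\]
Finally, $q(n+i)$ is within a factor $2^{i-1}$ of $\prod_{l=1}^{i-1}\big(f(n+l)/f(n)\big)$. Multiplying over $i$ shows that $\psi_n$ is comparable to the $n$th term of the series in (iii).
\end{proof}

The example $f(j)=(j!)^{-\alpha}$ follows from (iii) and the identity $\sum_{l=1}^{A-2}l(A-1-l)=\binom A3$.

\subsection{Counterexample: proof of Proposition~\ref{prop:counter}}

We arrange that the differences between the agents' clocks are preserved modulo $1$, and that a strict ranking requires two clocks to have a particular relative phase.

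\begin{proof}[Proof of Proposition~\ref{prop:counter}]
Let $X_0$ be uniform on $(0,1)$. For $i\geq1$, put $\ell_i=1+(i-1)(A-1)$, let $\xi_i$ be uniform on $\{0,1\}$, and set
\[
X_{\ell_i}=i+\xi_i,\qquad X_{\ell_i+1}=X_{\ell_i+2}=\tfrac14,\qquad X_{\ell_i+k}=\sqrt i\quad\text{for }3\leq k\leq A-2 .
\]
The variables $\xi_i$ ensure~\eqref{D}. By symmetry it suffices to consider the ranking $v_1<v_2<\dots<v_A$. Write $W_i^{(a)}=\xi_1^{(a)}+\dots+\xi_i^{(a)}$. Agent $a$ leaves $\ell_i$ at time
\[
t_i^{(a)}=d_i+X_0^{(a)}+W_i^{(a)},
\]
where $d_i$ is deterministic and does not depend on $a$.

The arrival times at $\ell_i$ differ by less than $i$, and every agent waits there for a time at least $i$. So no agent leaves $\ell_i$ before all have arrived. At each time $t\geq1$, all values therefore lie in $[\ell_i,\ell_{i+1}]$ for some $i$. This interval contains exactly $A$ integers, so the ranking forces $v_a(t)=\ell_i+a-1$ for every $a$. In particular, $t-t_i^{(2)}\in[0,\frac14)$ and $t-t_i^{(3)}\in[\frac14,\frac12)$, whence
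\[
X_0^{(2)}-X_0^{(3)}\in(0,\tfrac12)+\mathbb Z .
\]
This event has probability $1/2$, and it is disjoint from the corresponding event with agents $2$ and $3$ exchanged. Hence $\P(\Rec_\pi)\leq1/2$ and $\P(\bigcap_\pi\Rec_\pi)=0$.

For the lower bound, let $E_i$ be the event that
\[
W_i^{(1)}>W_i^{(2)}=W_i^{(3)}\qquad\text{and}\qquad\frac{W_i^{(2)}-W_i^{(a)}}{\sqrt i}\in\Big[a-4+\frac13,\ a-4+\frac23\Big]\quad\text{for }4\leq a\leq A .
\]
If $i$ is large, $E_i$ occurs and $X_0^{(2)}-X_0^{(3)}\in(\frac14,\frac12)$, then $v_a(t_i^{(2)})=\ell_i+a-1$ for every $a$.

Summing over the values of $W_i^{(2)}$ within $\sqrt i$ of $i/2$, the local central limit theorem gives $\P(E_i)\geq c/\sqrt i$ for large $i$. Keeping only the conditions $W^{(2)}=W^{(3)}$ gives $\P(E_i\cap E_j)\leq C/\sqrt{i(j-i)}$ for $i<j$. The Kochen--Stone lemma~\cite{KS} now yields
\[
\P(E_i\text{ for infinitely many }i)\geq\limsup_{N\to\infty}\frac{\big(\sum_{i\leq N}\P(E_i)\big)^2}{\sum_{i,j\leq N}\P(E_i\cap E_j)}>0,
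\]
because the numerator is at least $cN$ and the denominator is at most $CN$. The events $E_i$ are independent of $(X_0^{(a)})_a$, so the ranking recurs with positive probability.
\end{proof}

\end{document}
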